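\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ED}{\mathcal{ED}}
\newcommand{\CSP}{\#\mathrm{CSP}}
\newcommand{\SAT}{\#\mathrm{SAT}}
\newcommand{\EQ}{\mathit{EQ}}
\newcommand{\XOR}{\mathit{XOR}}
\newcommand{\OR}{\mathit{OR}}
\newcommand{\NAND}{\mathit{NAND}}
\newcommand{\csp}{\mathrm{csp}}
\newcommand{\leAP}{\leq_{\mathrm{AP}}}
\newcommand{\leex}{\leq_{\mathrm{ex}}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Approximation Dichotomy for\\[1mm]
Complex-Weighted Boolean Constraint Satisfaction Problems}
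\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract:}
Yamakami classified the complexity of approximate counting for complex-weighted
Boolean constraint satisfaction problems in which unary constraints are free.
Such a problem is solvable in polynomial time if its constraints are products of
unary constraints, equalities, and disequalities, and it is at least as hard as
complex-weighted \#SAT otherwise. We give a short, self-contained proof. The
hardness part has two steps. Differentiating a ratio of two generating
polynomials leads from a constraint of any arity directly to a binary one. A
star-shaped gadget then turns that binary constraint into OR and NAND clauses of
every length. The reduction preserves the output exactly, applies to arbitrary
complex values, and uses only unary constraints that never vanish.

\smallskip
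\noindent{\bf Keywords:} constraint satisfaction problem, approximate counting,
dichotomy theorem, arity reduction, generating polynomial

\smallskip
\noindent{\bf AMS subject classification:} 68Q17, 68W20, 68W25
\end{quote}

\section{Background, Earlier Proofs, and Contribution}\label{sec:intro}

A \emph{constraint satisfaction problem} (CSP) imposes local conditions on a
collection of variables. In the weighted counting version, each condition gives
a number to every assignment, and the task is to sum the products of these
numbers over all assignments. We consider Boolean variables only, and
$\CSP(\FF)$ denotes the problem whose constraints come from a set $\FF$.

For exact counting, Creignou and Hermann \cite{CH96} settled the unweighted case,
and Dyer, Goldberg, and Jerrum \cite{DGJ09} settled the nonnegative case. Cai, Lu,
and Xia \cite{CLX14} then treated complex weights. Their classification involves
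the class $\ED$ of products of unary constraints, equalities, and disequalities.
\begin{quote}
$\CSP(\FF)$ is polynomial-time solvable when $\FF$ lies inside $\ED$ or inside a
class of constraints of affine type. It is $\#\mathrm{P}$-hard in all other cases.
\end{quote}
Approximate counting is studied under approximation-preserving reductions
(AP-reductions). Here Dyer, Goldberg, and Jerrum \cite{DGJ10} found three
possibilities.
\begin{quote}
An unweighted $\CSP(\FF)$ is polynomial-time solvable, or AP-equivalent to counting
independent sets in bipartite graphs, or AP-equivalent to $\SAT$.
\end{quote}
Yamakami \cite{Yam12} discovered that only two possibilities are left for the
problem $\CSP^*(\FF)$, in which every complex-valued unary constraint may also be
used. His theorem, stated next, is our subject. In it, $\SAT_\C$ is $\SAT$ with
nonzero complex weights on the values of the variables.

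\begin{theorem}[Yamakami]\label{thm:main}
For a set $\FF$ of complex-valued constraints, $\CSP^*(\FF)$ is computable in
polynomial time if $\FF\subseteq\ED$, and $\SAT_\C\leAP\CSP^*(\FF)$ if
$\FF\nsubseteq\ED$.
\end{theorem}

The original proof passes through more than twenty auxiliary statements. It
sorts constraints by their supports, develops normal forms for supports defined
by implications, and runs separate arity reductions for three kinds of supports.
It also builds separate gadgets for several shapes of binary constraints, and
it imports results from \cite{DGGJ03,DGJ10}.

Two later theories cover related ground. Bulatov, Dyer, Goldberg, Jerrum, and
McQuillan \cite{BDGJM13} studied expressibility with free nonnegative unary
constraints, using relational clones, log-supermodularity, and limits of gadgets.
Their results do not cover complex values. Backens and Goldberg \cite{BG20}
determined when a set of algebraic-valued functions, together with the unary
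ones, expresses every function in the Holant framework. This gives another route
to hardness for algebraic $\FF$. Because their framework is more general, that
route involves holographic transformations and four exceptional families.

We give a proof with one arity reduction and one gadget. It needs no
classification of supports and no earlier result about counting problems. The
main point is to compare the two halves of the table of a constraint through
their \emph{generating polynomials} instead of entry by entry. Zero entries then
need no separate treatment.

The same proof gives slightly more. Let $\CSP^+(\FF)$ be the variant in which only
nowhere-zero unary constraints are free, and let a subscript $\A$ restrict all
values in an instance to algebraic numbers.

\begin{corollary}\label{cor:main}
If $\FF\nsubseteq\ED$, then $\SAT_\C$, $\CSP^+(\FF)$, and $\CSP^*(\FF)$ are
AP-equivalent. If, in addition, the members of $\FF$ take algebraic values, then
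$\SAT_\A$, $\CSP^+_\A(\FF)$, and $\CSP^*_\A(\FF)$ are AP-equivalent.
\end{corollary}

The hardness of $\CSP^+_\A(\FF)$ is Corollary 1.2 of \cite{Yam12}, where it is
derived from lower bounds on algebraic numbers. Our proof needs no numerical
estimate. The equivalence with $\SAT_\C$, which is an easy addition, answers a
question in Section 9 of that paper.

Several ingredients are borrowed. The entrywise ratio of the two halves of a
table is used for nowhere-zero constraints in \cite{DGJ09,CLX14,Yam12}. The
determinant $D$ in Section \ref{sec:arity} is, up to sign, the \emph{commutator}
with which Shpilka and Volkovich \cite{SV10} detect variable-disjoint factors of
multilinear polynomials. It is also known as the \emph{Rayleigh difference}
\cite{Bra07}. Proposition \ref{prop:arity} is a relative of the theorem of Popescu
and Rohrlich \cite{PR92}, whose proof was completed by Gachechiladze and G\"uhne
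\cite{GG17}, that an entangled state can be projected locally onto an entangled
pair. We prove the form we need directly, with control of the zero entries.
Polynomial identities in unary weights also appear in the recent work of Li
\cite{Li26}. Our star gadget extends the passage from $\NAND$ to $\OR$ by the
weight $[1,-1]$ in \cite[Proposition 6.2]{Yam12}, and the final encoding of
formulas is Tseitin's \cite{Tse68}.

\medskip
\noindent{\bf Outline of the Proof.}
Section \ref{sec:split} describes when a variable can be split off from a
constraint. Repeated splitting gives the algorithm for $\ED$. Now let
$f\notin\ED$. Among the constraints outside $\ED$ that are constructible from $f$,
one of least arity cannot split. Summing out all but two of its variables with
generic weights therefore gives a nonsingular $2\times2$ matrix with at most one
zero (Proposition \ref{prop:arity}). Every such matrix yields OR and NAND clauses
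(Proposition \ref{prop:star}), and these clauses simulate any propositional
formula (Section \ref{sec:dichotomy}).

\section{Basic Notions}\label{sec:definitions}

We follow the conventions of \cite{Yam12}. For a bit $\alpha$, we write
$\bar\alpha=1-\alpha$, and $\oplus$ is addition modulo $2$.

\subsection{Constraints and Counting Problems}

A \emph{constraint} of arity $k\geq1$ is a function $f:\{0,1\}^k\to\C$, presented
by its table of values. Its \emph{support} is the set of points where it is
nonzero. A unary constraint $u$ is written $[u(0),u(1)]$. Let $\UU$ be the set of
unary constraints, and let $\UU^+$ consist of those with $u(0)u(1)\neq0$.

The constraints $\EQ(x,y)$ and $\XOR(x,y)$ are the $0$--$1$ indicators of $x=y$
and $x\neq y$. The clauses $\OR_m$ and $\NAND_m$ are the indicators of ``some
$x_i$ equals $1$'' and ``some $x_i$ equals $0$'' on $m$ variables. A constraint
belongs to $\ED$ if it is a product of unary constraints, $\EQ$'s, and $\XOR$'s,
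each applied to some of its variables.

An instance $\Omega$ of $\CSP(\FF)$ consists of a nonempty finite set of variables
and a finite list of members of $\FF$, each applied to a tuple of variables.
Repetitions are allowed in the list and in the tuples. The output $\csp_\Omega$ is
the sum, over all Boolean assignments, of the product of the listed constraints.
We put
\[
\CSP^*(\FF)=\CSP(\FF\cup\UU)\qquad\text{and}\qquad
\CSP^+(\FF)=\CSP(\FF\cup\UU^+).
\]
An instance of $\SAT_\C$ is a formula $\phi$ over $\neg,\wedge,\vee$ with a weight
$w_x\in\UU^+$ for each of its variables $x$. The output is the sum of
$\prod_x w_x(\sigma(x))$ over the assignments $\sigma$ that satisfy $\phi$.

Complex numbers are atomic objects, and a field operation or an equality test
takes one step. Equality tests serve only to factor input tables in
Lemma \ref{lem:easy}. For finite $\FF$ those factorizations can be fixed in advance.

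\subsection{Approximation-Preserving Reductions}

A number $w$ \emph{approximates} $v$ with tolerance $\varepsilon$ if $v=w=0$, or if
$v\neq0$, $2^{-\varepsilon}\leq|w/v|\leq2^{\varepsilon}$, and
$|\arg(w/v)|\leq\varepsilon$. A randomized approximation scheme finds such a $w$
with probability at least $3/4$. We write $F\leAP G$ if $F$ has a scheme that uses
an arbitrary scheme for $G$ as an oracle, with running time and inverse query
tolerances polynomial in the input size and $1/\varepsilon$ \cite{DGGJ03,Yam12}.

All our reductions are of a more special kind. We write $F\leex G$ if some
polynomial-time map $r$ satisfies $F(I)=G(r(I))$ for every instance $I$. This
relation is transitive. It implies $F\leAP G$, since one can query $r(I)$ with the
given tolerance and return the answer.

\section{Constructibility and Splitting}\label{sec:split}

For a constraint $f$, let $\gen{f}$ be the set of constraints of the form
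\[
g(x_1,\dots,x_k)=\sum_{y_1,\dots,y_m\in\{0,1\}}\ \prod_{i=1}^{n}\varphi_i
\qquad(m\geq0),
\]
where each $\varphi_i$ is $f$ or a member of $\UU^+$, applied to some of the $x$'s
and $y$'s. This is a variant of T-constructibility \cite{Yam12} and of
pps-definability \cite{BDGJM13}.

\begin{lemma}\label{lem:subst}
The set $\gen f$ is closed under taking products and summing out variables. For
every finite $\GG\subseteq\gen f$, we have $\CSP^+(\GG)\leex\CSP^+(\{f\})$.
\end{lemma}

\begin{proof}
Replace each occurrence of a member of $\gen f$ by its defining expression, with
fresh summation variables, and move all sums to the front. The value does not
change. For a fixed finite $\GG$, the size grows by a constant factor.
\end{proof}

Let $h$ have arity $k\geq2$. Its \emph{slices} are $h(0,x_2,\dots,x_k)$ and
$h(1,x_2,\dots,x_k)$. We say that $h$ \emph{splits} if
\begin{itemize}
\item[(S1)] one slice is a scalar multiple of the other, or
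\item[(S2)] for some $j\geq2$, the bit $x_1\oplus x_j$ is constant on the support of $h$.
\end{itemize}

\begin{lemma}\label{lem:split}
If $h$ splits, then $h=e\cdot h'(x_2,\dots,x_k)$, where $e$ is a unary constraint
on $x_1$, or $\EQ(x_1,x_j)$, or $\XOR(x_1,x_j)$. Moreover, $h'\in\gen h$, and
$h'\in\ED$ if and only if $h\in\ED$.
\end{lemma}

\begin{proof}
Under (S1), we have $h=u(x_1)h'$, where $h'$ is a slice and one entry of $u$ is $1$.
The numbers $u(0)+u(1)$ and $u(0)+2u(1)$ are not both zero. Hence some multiple
$w\in\UU^+$ of $[1,1]$ or $[1,2]$ satisfies $\sum_{x_1}w(x_1)h=h'$.

Under (S2), let $c$ be the constant bit and put
$h'=\sum_{x_1}h=h(x_j\oplus c,x_2,\dots,x_k)$. Then $h=e\cdot h'$, with
$e=\EQ(x_1,x_j)$ if $c=0$ and $e=\XOR(x_1,x_j)$ if $c=1$.

In both cases $h'\in\gen h$, and $h'\in\ED$ implies $h\in\ED$. Conversely, $h'$
arises from $h$ by replacing $x_1$ with a constant, with $x_j$, or with $\bar x_j$.
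Each of these substitutions turns a unary, $\EQ$, or $\XOR$ factor into a factor of
one of the same three kinds.
\end{proof}

Splitting also gives the well-known algorithm for $\ED$ \cite{DGJ09,CLX14}.

\begin{lemma}\label{lem:easy}
If $\FF\subseteq\ED$, then $\CSP^*(\FF)$ is computable in polynomial time.
\end{lemma}

\begin{proof}
Every $h\in\ED$ of arity at least $2$ splits. Indeed, (S2) holds if some factor of
$h$ joins $x_1$ to another variable, and (S1) holds otherwise. Both conditions can
be tested from the table of $h$. Applying Lemma \ref{lem:split} repeatedly, we can
thus rewrite an instance in polynomial time so that it has only unary, $\EQ$, and
$\XOR$ constraints.

View the binary constraints as edges of a graph on the variables. Within a
connected component, the value of one variable forces all the others along a
spanning tree. So at most two assignments of the component have nonzero weight,
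and we add their weights. The product of these sums over all components is
$\csp_\Omega$.
\end{proof}

\section{Expressive Power of a Binary Constraint}\label{sec:binary}

Call a binary constraint $g$ \emph{rich} if at most one of its four values is zero
and $g(0,0)g(1,1)\neq g(0,1)g(1,0)$.

\begin{proposition}\label{prop:star}
If $\gen f$ contains a rich constraint, then it contains $\OR_m$ and $\NAND_m$ for
every $m\geq1$.
\end{proposition}

\begin{proof}
Let $B^{\alpha\beta}_\rho$ be the binary constraint that equals $\rho$ at
$(\alpha,\beta)$ and $1$ at the other three points. We use two operations, both of
which stay inside $\gen f$.

[{\sc Rescaling}] Suppose that $g\in\gen f$ is nonzero except possibly at
$(\alpha,\beta)$. Multiplying $g$ by two members of $\UU^+$ gives
\[
g(x,y)\cdot\frac{1}{g(x,\bar\beta)}\cdot\frac{g(\bar\alpha,\bar\beta)}{g(\bar\alpha,y)}
=B^{\alpha\beta}_\rho(x,y),
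\qquad\text{where}\quad
\rho=\frac{g(\alpha,\beta)\,g(\bar\alpha,\bar\beta)}{g(\alpha,\bar\beta)\,g(\bar\alpha,\beta)}.
\]

[{\sc Star}] Suppose that $B^{\alpha\beta}_\rho\in\gen f$ and $s,t\neq0$. Put
$w(\bar\beta)=s$ and $w(\beta)=t$. With the convention $0^0=1$, we have
\[
\sum_{z\in\{0,1\}}w(z)\prod_{i=1}^{m}B^{\alpha\beta}_\rho(x_i,z)=s+t\rho^{N},
\qquad\text{where}\quad N=|\{i: x_i=\alpha\}|.
\]

Rescaling the rich constraint gives some $B^{\alpha\beta}_\rho$ with $\rho\neq1$.
We may also assume that $\rho\neq-1$. Indeed, for $\rho=-1$, the star with $m=2$
and $(s,t)=(2,1)$ has the matrix
$\left(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right)$, which rescales to
$B^{00}_9$.

From now on take $(s,t)=(1,-1)$. The star with $m=2$ has the values $0$, $1-\rho$,
and $1-\rho^2$ for $N=0,1,2$. It therefore vanishes only at $(\gamma,\gamma)$, where
$\gamma=\bar\alpha$, and it rescales to $B^{\gamma\gamma}_0$.

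For every $m$, the star of $B^{\gamma\gamma}_0$ equals $1-0^N$, which is the clause
``some $x_i$ equals $\gamma$.'' For $m=2$ this clause is
$B^{\bar\gamma\bar\gamma}_0$, whose stars are in turn the clauses ``some $x_i$
equals $\bar\gamma$.'' These two families are $\OR_m$ and $\NAND_m$, in some order.
\end{proof}

\section{Arity Reduction by Generic Weights}\label{sec:arity}

The next proposition is the core of the proof.

\begin{proposition}\label{prop:arity}
If $f\notin\ED$, then $\gen f$ contains a rich constraint.
\end{proposition}

\begin{proof}
Choose $h\in\gen f\setminus\ED$ of least arity $k$. Then $k\geq2$, and $h$ does not
split, by Lemmas \ref{lem:subst} and \ref{lem:split}. Form the generating
polynomials of the two slices,
\[
P_a=\sum_{x_2,\dots,x_k\in\{0,1\}}h(a,x_2,\dots,x_k)\;t_2^{x_2}\cdots t_k^{x_k}
\qquad(a=0,1).
\]
Since (S1) fails, $P_0$ is nonzero and the rational function $P_1/P_0$ is not
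constant. Hence one of its partial derivatives is nonzero. After reordering
$x_2,\dots,x_k$, we may take it to be the derivative in $t_2$. Write
$P_a=P_{a0}+t_2P_{a1}$, so that $P_{ab}\in\C[t_3,\dots,t_k]$ is the generating
polynomial of $h(a,b,x_3,\dots,x_k)$. The quotient rule gives
\[
0\neq\frac{\partial}{\partial t_2}\,\frac{P_1}{P_0}=\frac{D}{P_0^{\,2}},
\qquad\text{where}\quad D=P_{00}P_{11}-P_{01}P_{10}.
\]

At most one of the four polynomials $P_{ab}$ is zero. For if two of them were zero,
then $D\neq0$ would force them to be $P_{01},P_{10}$ or $P_{00},P_{11}$. Either
way $x_1\oplus x_2$ would be constant on the support of $h$, and (S2) would hold.

A nonzero polynomial cannot vanish at all tuples of positive integers. So there is
such a tuple $\tau=(\tau_3,\dots,\tau_k)$ at which the product of $D$ and the
nonzero $P_{ab}$'s does not vanish. (For $k=2$ the tuple is empty.) Define
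\[
g(a,b)=P_{ab}(\tau)=\sum_{x_3,\dots,x_k\in\{0,1\}}h(a,b,x_3,\dots,x_k)
\prod_{i=3}^{k}\tau_i^{x_i}.
\]
Each weight $[1,\tau_i]$ is in $\UU^+$, so $g\in\gen f$. The constraint $g$ has at
most one zero value, and its determinant is $D(\tau)\neq0$. Thus $g$ is rich.
\end{proof}

As an example, let $h$ be the indicator of $x_1\oplus x_2\oplus x_3=0$. Then
$P_{00}=P_{11}=1$, $P_{01}=P_{10}=t_3$, and $D=1-t_3^2$. The weight $\tau_3=2$ gives
the rich matrix $\left(\begin{smallmatrix}1&2\\2&1\end{smallmatrix}\right)$. The
weighted sum is essential here, because fixing a variable of $h$ or identifying
two of its variables always gives a member of $\ED$.\footnote{The proof of
Proposition 8.7 in \cite{Yam12} infers that a binary constraint obtained by fixing
and identifying variables stays outside $\ED$. This example shows that the
inference can fail. Proposition \ref{prop:arity} covers that case as well.}

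\section{The Dichotomy}\label{sec:dichotomy}

It remains to encode formulas by clauses. We state the result for a single
constraint.

\begin{proposition}\label{prop:key}
If $f\notin\ED$, then $\SAT_\C\leex\CSP^+(\{f\})$.
\end{proposition}

\begin{proof}
By Propositions \ref{prop:arity} and \ref{prop:star}, $\gen f$ contains
$\OR_1=[0,1]$ and the product
\[
G(x,y,z)=\OR_2(x,z)\,\OR_2(y,z)\,\NAND_3(x,y,z).
\]
This product forces $z=1$ if $x=0$ or $y=0$, and it forces $z=0$ if $x=y=1$. So $G$
is the indicator of $z=x\uparrow y$, where $x\uparrow y=\neg(x\wedge y)$.

Let $(\phi,\{w_x\})$ be an instance of $\SAT_\C$. The identities
$\neg a=a\uparrow a$, $a\wedge b=\neg(a\uparrow b)$, and
$a\vee b=(\neg a)\uparrow(\neg b)$ convert $\phi$ into a circuit of
$\uparrow$-gates, with at most three gates per connective. Build an instance
$\Omega$ on the variables of $\phi$ and one new variable per gate. Apply $G$ to the
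two inputs and the output of each gate, apply $\OR_1$ to the output of the circuit,
and apply $w_x$ to each variable $x$ of $\phi$.

An assignment $\sigma$ to the variables of $\phi$ has exactly one extension that
respects all gates. That extension has weight $\prod_xw_x(\sigma(x))$ if $\sigma$
satisfies $\phi$, and weight $0$ otherwise. Hence $\csp_\Omega$ is the required
sum, and $\SAT_\C\leex\CSP^+(\{G,\OR_1\})$. Lemma \ref{lem:subst} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $\FF\subseteq\ED$ is Lemma \ref{lem:easy}. Otherwise, fix
$f\in\FF\setminus\ED$. Every instance of $\CSP^+(\{f\})$ is an instance of
$\CSP^+(\FF)$, and hence of $\CSP^*(\FF)$. Proposition \ref{prop:key} therefore gives
\begin{equation}\label{eq:chain}
\SAT_\C\leex\CSP^+(\FF)\leex\CSP^*(\FF).
\end{equation}
In particular, $\SAT_\C\leAP\CSP^*(\FF)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
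In view of \eqref{eq:chain}, the first assertion follows once we show that
$\CSP^*(\FF)\leex\SAT_\C$. Given an instance $\Omega$, we build a conjunction. Each
variable $x$ of $\Omega$ receives the weight $[1,1]$ and the conjunct $x\vee\neg x$.
Consider each listed constraint $g(\mathbf{x})$ and each Boolean tuple $\mathbf{a}$
of the same length. If $g(\mathbf{a})=0$, add the conjunct
$\neg(\mathbf{x}=\mathbf{a})$. Otherwise, add a new variable $y$ of weight
$[1,g(\mathbf{a})]$ and the conjunct $y\leftrightarrow(\mathbf{x}=\mathbf{a})$.
Written over $\neg,\wedge,\vee$, the formula has size polynomial in the tables of
$\Omega$. Its satisfying assignments correspond bijectively to the assignments of
nonzero weight in $\Omega$, and the weights agree.

For the second assertion, allow only algebraic unary constraints in the definition
of $\gen f$. Every weight chosen in Sections \ref{sec:split}--\ref{sec:arity} is a
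rational expression, with integer coefficients, in the values of constraints
already constructed. All the proofs therefore apply unchanged.
\end{proof}

\end{document}
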